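# From stochastic parton showers to exact nonextensive transverse momentum spectra in high-energy $pp$ and $p\bar p$ collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadron transverse spectra at central rapidity are well fitted by a nonextensive distribution. Wong, Wilk, Cirto and Tsallis obtained this distribution as a lowest-order approximation to hard scattering followed by a mean-value shower, with a tuned parameter and no error estimate. We treat the full stochastic, angular-ordered shower of quarks and gluons. For any running coupling, cutoff and fragmentation function we derive a sum rule: the hadron power index is the average, over parent jets, of the jet power index plus the logarithmic derivative of the jet cross section with respect to the jet radius. This eliminates the tuned parameter. If a hadron costs an energy $\Delta$ beyond its transverse mass, a fixed-coupling gluon shower turns a power-law jet spectrum into an exact nonextensive distribution for all $p_T\ge0$, with $q$ in closed form and $T=(q-1)\Delta$. With quarks it gives exactly two such distributions. We show that this hadronization law is necessary if $T/(q-1)$ is independent of $q$. We also bound the error of a single distribution, which is below 4% over 14 decades in a representative fixed-coupling case, and show that such showers cannot generate a complex $q$.

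## I. INTRODUCTION

In high-energy $pp$ and $p\bar p$ collisions, the invariant cross sections of jets and hadrons both fall as powers of the transverse momentum, the hadrons more steeply. The hadron spectrum at central rapidity is described over some 14 decades by the nonextensive distribution [1–3]

$$
\frac{d\sigma}{dy\,d^2p_T}=A\left[1+(q-1)\frac{m_T}{T}\right]^{-1/(q-1)},\qquad m_T=\sqrt{m^2+p_T^2}. \tag{1}
$$

Wong, Wilk, Cirto and Tsallis (WWCT) [3] connected Eq. (1) with hard scattering. They followed only the leading parton of a jet, and let each branching reduce its momentum and virtuality by fixed mean fractions $\langle z\rangle$ and $\langle\xi\rangle$. A jet index $n$ then becomes the hadron index

$$
n'=\frac{n-2\mu}{1-\mu},\qquad \mu=\frac{\ln\langle z\rangle}{\ln\langle\xi\rangle}. \tag{2}
$$

The parameter $\mu$ was tuned, and the power law was regularized by hand to reach Eq. (1). WWCT left open whether the stochastic shower leads to Eq. (1), and whether its parameters can be deduced.

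Several later works approach this question. Bialas [4] found numerically that thermal clusters with a power-law distribution of Lorentz factors give spectra close to Eq. (1), the exponent being free. Deppman, Megías and Menezes [5] related $q$ to the QCD beta function through self-similarity and statistical hypotheses. Ürmössy and Jakovác [6] evolved a fragmentation function of Tsallis shape in $\phi^3$ theory. The oscillating residuals of the fits have been attributed to a complex $q$ [7].

In perturbative QCD, scale-independent fragmentation preserves the power index, which is Bjorken's parent–child relation [8], and scaling violations raise it [9]. The dependence of jet spectra on the jet radius is known [10,11], and hadrons have been treated as jets of vanishing radius [12]. We use these ideas. To our knowledge, the sum rule (9), the exact spectrum (17), its converse and the error bounds below are new.

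The paper is organized as follows. Section II defines the shower. Section III derives the sum rule, and Section IV applies it to Eq. (2). Section V obtains the nonextensive distribution as an exact solution, and Section VI examines the origin of its temperature. Section VII treats errors and oscillations. Section VIII compares with published fits, and Section IX gives a summary and discussion.

## II. STOCHASTIC PARTON SHOWERING AND HADRONIZATION

Let $\sigma_i(c,\theta)=d\sigma_i/dy\,d^2c$ be the inclusive spectrum at $y\sim0$ of partons of type $i$ and transverse momentum $c$, resolved at angle $\theta$. At $\theta=R$ we identify it with the spectrum of jets of radius $R$, as is usual in the small-angle approximation [10]. The types are $\mathrm g$ for gluons and $\mathrm q$ for all light quarks and antiquarks. We make two assumptions.

**(i) Showering.** The shower is the standard angular-ordered Markov process [13]. Partons branch independently as $\theta$ decreases, and each branching conserves $c$. A parton $j$ of hardness $k=c\theta$ produces on average $W_{ij}(z,k)\,dz\,d\theta/\theta$ daughters $i$ with momentum fraction $z$. The rates are nonnegative and vanish for $k\le Q_0$, but are otherwise arbitrary. They may contain a running coupling and a cutoff on the relative transverse momentum. All daughters are followed, so that

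$$
-\theta\frac{\partial\sigma_i(c,\theta)}{\partial\theta}=\sum_j\int_0^1\!dz\left[\frac{W_{ij}(z,c\theta/z)}{z^2}\,\sigma_j\!\left(\frac cz,\theta\right)-z\,W_{ji}(z,c\theta)\,\sigma_i(c,\theta)\right]. \tag{3}
$$

At leading order $W_{ij}=\alpha_sP_{ij}(z)/\pi$, with the DGLAP kernels $P_{ij}$. Their singularities at $z=1$ cancel between the two terms. We shall need the moments

$$
\hat P_{ij}(n)=\int_0^1dz\Big[z^{n-2}P_{ij}(z)-\delta_{ij}\sum_l zP_{li}(z)\Big].
$$

With $H(n)=\psi(n)+\gamma_E$, they have the standard values [13]

$$
\begin{aligned}
\hat P_{\rm qq}&=C_F\Big[\tfrac32+\tfrac1{n(n-1)}-2H(n)\Big],\\
\hat P_{\rm gg}&=2C_A\Big[\tfrac1{(n-1)(n-2)}+\tfrac1{n(n+1)}-H(n)\Big]+\tfrac{11C_A}{6}-\tfrac{n_f}{3},\\
\hat P_{\rm qg}&=\frac{n_f\,(n^2-n+2)}{(n-1)n(n+1)},\qquad
\hat P_{\rm gq}=\frac{C_F\,(n^2-n+2)}{(n-2)(n-1)n}.
\end{aligned}\tag{4}
$$

**(ii) Hadronization.** A parton $j$ that has stopped branching yields hadrons according to

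$$
\frac{dN}{d^2p_T}=\frac{d_j(\omega/c)}{2\pi\,\omega c},\qquad \omega=m_T+\Delta . \tag{5}
$$

Here $\Delta\ge0$, and $d_j$ is any nonnegative function on $(0,1]$ with $\int x\,d_j(x)\,dx\le1$.

For $\Delta=0$, Eq. (5) is ordinary fragmentation, $dN/dm_T=d_j(m_T/c)/c$. For $\Delta>0$, a hadron costs a fixed energy in addition to $m_T$. As in evaporation theory [14], the yield is then the phase space $d^2p_T/c^2$ times a function of the fraction of the available energy that is spent. Sections III and IV hold for every $\Delta$, including zero.

## III. THE POWER INDEX IN HADRON PRODUCTION

Consider a parton $i$ with momentum $c$ at angle $\theta$. Let $U_{ji}(x)\,dx$ be the mean number of its final descendants $j$ with fraction $x$. The transformation

$$
(c,\theta)\to(\lambda c,\ \theta/\lambda)
$$

is a boost along the jet axis. It leaves $k$, $z$ and $d\theta/\theta$ unchanged, and so maps each shower to another of equal probability. Therefore $U_{ji}$ depends on $c$ and $\theta$ only through $k=c\theta$. The same is true of

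$$
D_i(z,k)=\sum_j\int_z^1\frac{dx}{x}\,U_{ji}(x,k)\,d_j(z/x),
$$

which satisfies $D_i\ge0$ and $\int zD_i\,dz\le1$.

We now cut the shower at any angle $\theta\le R$ and sum over the partons present there. By the Markov property and Eq. (5), the invariant hadron cross section is

$$
S(\omega)=\sum_i\int_0^1\frac{dz}{z^2}\,D_i\!\left(z,\frac{\omega\theta}{z}\right)\sigma_i\!\left(\frac\omega z,\theta\right). \tag{6}
$$

The left side does not depend on $\theta$, a freedom also used in Ref. [12].

Taking $\theta=R$, we define the average

$$
\langle X\rangle_\omega=\frac1{S(\omega)}\sum_i\int_0^1\frac{dz}{z^2}\,D_i\!\left(z,\frac{\omega R}{z}\right)\sigma_i(c,R)\,X_i(c),\qquad c=\frac\omega z .
$$

Its weight is the probability that an observed hadron came from a jet of type $i$ and momentum $c\ge\omega$.

Next we evaluate Eq. (6) at $\lambda\omega$, with $\lambda\ge1$, and choose $\theta=R/\lambda$. The arguments of $D_i$ are then the same as before, so

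$$
\frac{S(\lambda\omega)}{S(\omega)}=\left\langle\frac{\sigma_i(\lambda c,R/\lambda)}{\sigma_i(c,R)}\right\rangle_\omega . \tag{7}
$$

Introduce the local indices

$$
n_h(\omega)=-\frac{d\ln S}{d\ln\omega},\qquad n_i(c)=-\frac{\partial\ln\sigma_i}{\partial\ln c},\qquad \delta_i(c)=\frac{\partial\ln\sigma_i}{\partial\ln R}. \tag{8}
$$

We take the jet spectra to be positive and smooth enough to differentiate under the integral. Differentiating Eq. (7) at $\lambda=1$ gives the sum rule

$$
\boxed{\,n_h(\omega)=\langle\tilde n\rangle_\omega,\qquad \tilde n_i(c)=n_i(c)+\delta_i(c).\,} \tag{9}
$$

The quantity $\tilde n_i$ is the jet index taken at fixed $cR$ instead of fixed $R$. The cutoff and the hadronization enter only through a positive, normalized weight. Consequently,

$$
\inf_{i,\;c\ge\omega}\tilde n_i(c)\ \le\ n_h(\omega)\ \le\ \sup_{i,\;c\ge\omega}\tilde n_i(c), \tag{10}
$$

whatever the fragmentation functions may be.

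There is a check that goes beyond our shower model. In the all-order factorization of Ref. [11], jets and hadrons share one hard function, and the jet function depends on $c$ and $R$ only through $cR$. Suppose the hard function is a pure power of index $n'$ at some fixed factorization scale. The hadron index is then $n'$, and the jet spectrum has the form $c^{-n'}G(cR)$. For this form $n+\delta=n'$, in agreement with Eq. (9).

## IV. EFFECTS OF PARTON SHOWERING ON THE POWER INDEX

The slope $\delta_i$ takes the place of the parameter $\mu$. Its flavor average can be measured by comparing jets of different radii, as in Ref. [15]. It can also be calculated from Eq. (3).

We first recover Eq. (2). Replace the branchings by a steady loss $dc/dt=-bc$, where $t=\ln(R/\theta)$. A spectrum $c^{-n}$ becomes $c^{-n}e^{-(n-2)bt}$, so $\delta=(n-2)b$. The momentum falls as $e^{-bt}$ and the hardness as $e^{-(1+b)t}$, so $\mu=b/(1+b)$. Equation (9) gives $n_h=n+(n-2)b$, which is Eq. (2). The WWCT formula is thus the limit of the sum rule without fluctuations.

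Fluctuations reduce the shift. For a gluon shower with a $k$-independent rate $W(z)=W(1-z)$, Eq. (3) gives

$$
\delta=\int_{1/2}^1dz\,W(z)\left[1-z^{n-2}-(1-z)^{n-2}\right]<(n-2)\int_{1/2}^1dz\,W(z)\ln\frac1z , \tag{11}
$$

because $1-z^a\le a\ln(1/z)$. The last integral is the mean loss rate $b$ of the leading parton. With this value of $b$, Eq. (2) always overestimates the hadron index.

We can also bound $\delta_i$ when the coupling runs. Let $W_{ij}=\alpha_s(k)P_{ij}(z)/\pi$ for $k>Q_0$, with $0\le-d\ln\alpha_s/d\ln k\le\beta$. Suppose that $cR>Q_0$ and that all jet indices lie in $[n_-,n_+]$ at momenta above $c$. Then

$$
z^{\,n_++\beta}\le\frac{\alpha_s(cR/z)\,\sigma_j(c/z,R)}{\alpha_s(cR)\,\sigma_j(c,R)}\le z^{\,n_-}.
$$

Inserting this in the first term of Eq. (3), we obtain

$$
-\sum_j\hat P_{ij}(n_-)\frac{\sigma_j}{\sigma_i}\ \le\ \frac{\pi\,\delta_i(c)}{\alpha_s(cR)}\ \le\ -\sum_j\hat P_{ij}(n_++\beta)\frac{\sigma_j}{\sigma_i}\ \le\ -\hat P_{ii}(n_++\beta). \tag{12}
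$$

The last step uses the positivity of the off-diagonal moments.

The coupling of Ref. [3] is

$$
\alpha_s(k)=\frac{12\pi}{27\ln(10+k^2/\Lambda^2)},\qquad\Lambda=0.25\ \text{GeV}. \tag{13}
$$

It allows $\beta=1/2$, and it has $\alpha_s<0.2$ for $k\ge10$ GeV. For $n_f=3$, Eq. (4) gives $-\hat P_{\rm gg}(5)=7.3$ and $-\hat P_{\rm gg}(8)=10.83$, and the quark values are smaller.

For hadrons with $\omega R\ge10$ GeV, the shower therefore raises the index by less than $0.47$ if $n_+=4.5$, and by less than $0.7$ if $n_+=7.5$. The first figure corresponds to $\mu<0.16$. The values $\mu=0.4$ and $0.6$ considered in Ref. [3] require shifts of about $1.7$ and $3.7$, which these showers cannot supply.

## V. NONEXTENSIVE DISTRIBUTION AS AN EXACT SOLUTION

From now on let $\Delta>0$, and write $\omega_0=m+\Delta$ for the value of $\omega$ at $p_T=0$. Suppose that $\tilde n_i(c)$ equals a constant $n'$ for all $i$ and all $c\ge\omega_0$. Equation (9) then integrates to $S\propto(m_T+\Delta)^{-n'}$. This is exactly Eq. (1), for every $p_T\ge0$, with

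$$
q=1+\frac1{n'},\qquad T=(q-1)\Delta . \tag{14}
$$

The statement holds for any running coupling. It requires a constant jet index at fixed $cR$, rather than at fixed $R$.

When the coupling is fixed at large hardness, the spectrum can be found without this supposition. Let $W_{ij}=\alpha_sP_{ij}(z)/\pi$, with constant $\alpha_s$, for $k$ above some scale $Q_1\ge Q_0$. Below $Q_1$ the rates remain arbitrary. Let hard scattering produce the jets

$$
\sigma_i(c,R)=A_i\,c^{-n}\quad\text{for } c>Q_1/R,\qquad A_i>0,\quad n>3 .
$$

Every ancestor of a parton has a larger momentum and a larger angle. A parton with $c\theta>Q_1$ has therefore evolved only under the fixed-coupling rates. In this region the solution of Eq. (3) is

$$
\sigma_i(c,\theta)=c^{-n}\left[(R/\theta)^{\Gamma}A\right]_i,\qquad \Gamma=\frac{\alpha_s}{\pi}\hat P(n). \tag{15}
$$

Power-law solutions of this kind are familiar from cascade theory [16] and from small-radius jets [10,11].

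For $\omega\ge Q_1/R$, we now choose $\theta=Q_1/\omega$ in Eq. (6). The parents then have hardness $Q_1/z>Q_1$, so Eq. (15) applies to all of them. Moreover, $\omega$ drops out of $D_i$. Hence

$$
S(\omega)=\omega^{-n}\sum_i f_i\left[\left(\frac{\omega R}{Q_1}\right)^{\Gamma}A\right]_i,\qquad f_i=\int_0^1dz\,z^{n-2}D_i\!\left(z,\frac{Q_1}{z}\right). \tag{16}
$$

All the dynamics below $Q_1$ is contained in two constants $f_i$. It produces no power corrections.

These constants are finite. For any $\omega_1>Q_1/R$, Eq. (6) and $\int zD_i\,dz\le1$ give

$$
\int_{\omega_1}^\infty\omega^2S\,d\omega\le\sum_i\int_{\omega_1}^\infty c^2\sigma_i(c,R)\,dc<\infty ,
$$

while the coefficient of each $f_i$ in Eq. (16) is positive.

The off-diagonal elements of $\Gamma$ are positive, so its eigenvalues are real and distinct. Provided $m+\Delta\ge Q_1/R$, diagonalizing $\Gamma$ gives, for all $p_T\ge0$,

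$$
\boxed{\ \frac{d\sigma}{dy\,d^2p_T}=\sum_{a=1,2}C_a\left(1+\frac{m_T}{\Delta}\right)^{-n_a},\ } \tag{17}
$$

where

$$
n_{1,2}=n-\frac{\alpha_s}{2\pi}\left[\hat P_{\rm qq}+\hat P_{\rm gg}\pm\sqrt{(\hat P_{\rm qq}-\hat P_{\rm gg})^2+4\hat P_{\rm qg}\hat P_{\rm gq}}\,\right]. \tag{18}
$$

Each term is a nonextensive distribution with $q_a=1+1/n_a$ and $T_a=\Delta/n_a$. In a pure gluon theory there is a single term, and Eq. (1) is exact with

$$
\frac1{q-1}=n+\frac{C_A\alpha_s}{\pi}\left[2H(n)-\frac2{(n-1)(n-2)}-\frac2{n(n+1)}-\frac{11}6\right]. \tag{19}
$$

The indices do not depend on $Q_0$, $Q_1$, $\Delta$ or $d_j$. No regularization of the jet spectrum is needed, since jets with $c<\omega_0$ produce no hadrons.

As an example, take $n=6$ and $n_f=3$. In the basis $(\mathrm q,\mathrm g)$,

$$
\hat P(6)=\begin{pmatrix}-182/45&16/35\\ 16/45&-613/70\end{pmatrix},
$$

with eigenvalues $-4.01$ and $-8.79$. For $\alpha_s=0.2$ we find $n_1=6.26$ and $n_2=6.56$.

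The eigenvectors of the larger eigenvalue are positive, so $C_1>0$. Those of the smaller one make $C_2$ a positive multiple of $(f_{\rm g}-0.096f_{\rm q})(A_{\rm g}-0.075A_{\rm q})$. Both coefficients are thus positive when $f_{\rm g}>0.1f_{\rm q}$ and $A_{\rm g}>0.08A_{\rm q}$.

## VI. ORIGIN OF THE EFFECTIVE TEMPERATURE

It is known that the excess of a power-law variable over a threshold has a $q$-exponential distribution [17]. Equation (16) shows that the shower delivers pure powers all the way down to the threshold, so that this mechanism can operate. We now ask whether the threshold law (5) could be replaced by something else.

Let $K(m_T|c)\ge0$ be an arbitrary invariant hadron yield from a final parton of momentum $c$. Suppose that it converts the parton spectrum $c^{-n}$ into $a(n)(m_T+\Delta)^{-n}$ for every $n$ in an open interval, with the same $\Delta$. Substituting $c=\omega/x$ in $\int2\pi c\,dc\,c^{-n}K$, we get

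$$
\int_0^\infty dx\,x^{n-2}\,\big[2\pi\omega c\,K(m_T|c)\big]_{c=\omega/x}=a(n). \tag{20}
$$

The Mellin transform of the bracket is independent of $m_T$ on an interval. By uniqueness of the transform, the bracket is a function $d(x)$ alone, for almost every $x$. If $K$ vanishes for $c<m_T$, letting $m_T\to\infty$ shows that $d(x)=0$ for $x>1$.

This is the form of Eq. (5). It is therefore the only hadronization law that turns all these power laws into Eq. (1) with the same index and a common value of $T/(q-1)$.

One might instead set $\Delta=0$ and regularize the jets, as $(c+c_0)^{-n}$ with $c_0>0$. This does not give Eq. (1) exactly. Consider the gluon shower of Section V and use

$$
0\le(c+c_0)^{-n}-c^{-n}+nc_0\,c^{-n-1}\le\tfrac12n(n+1)c_0^2\,c^{-n-2}.
$$

Equation (6) preserves inequalities, so we may apply Eq. (16) to each power. Since $\Gamma(n)$ strictly decreases with $n$, we find at large $\omega$

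$$
S\propto\omega^{-n+\Gamma(n)}\left[1-B\,\omega^{-1-\eta}+o(\omega^{-1-\eta})\right], \tag{21}
$$

with $B>0$ and $\eta=\Gamma(n)-\Gamma(n+1)>0$. The first correction to the power law in Eq. (1) is of order $\omega^{-1}$, so the two forms cannot coincide.

## VII. ACCURACY OF A SINGLE NONEXTENSIVE DISTRIBUTION

When $n_h$ varies, Eq. (1) is an approximation whose error can be bounded. Consider a window of length $L$ in the variable $u=\ln\omega$. In this variable, Eq. (1) with $T=(q-1)\Delta$ is a straight line for $\ln S$.

Suppose that $n_h$ stays within an interval of width $\epsilon$, as follows from Eq. (10) if $\tilde n$ does. Let $\phi(u)$ be $\ln S$ minus its chord. Then $\phi$ vanishes at both ends, and $-s_1\le\phi'\le s_2$ with $s_1,s_2\ge0$ and $s_1+s_2=\epsilon$.

Let $\Omega=\max\phi-\min\phi$, and extend $\phi$ periodically. It must rise by $\Omega$ and fall by $\Omega$ in each period. Hence $L\ge\Omega/s_1+\Omega/s_2\ge4\Omega/\epsilon$. Centering the normalization gives a distribution $F$ of the form (1) with

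$$
\left|\ln\frac SF\right|\le\frac{\epsilon L}8 \tag{22}
$$

throughout the window. This holds for every shower of Section II.

For the solution (17) with $C_1,C_2\ge0$ the bound is stronger. The second derivative $d^2\ln S/du^2$ is the variance of a quantity taking the values $n_1$ and $n_2$. It lies between $0$ and $(n_2-n_1)^2/4$, so

$$
-\frac{(n_2-n_1)^2L^2}{32}\le\phi\le0 .
$$

Centering again gives

$$
\left|\ln\frac SF\right|\le\frac{(n_2-n_1)^2L^2}{64}. \tag{23}
$$

Take the example of Section V, with pions, $\Delta=1$ GeV and $0\le p_T\le200$ GeV. Then $L=5.17$, and the spectrum falls by 14 decades. Equation (23) shows that a single distribution reproduces it to better than 4% everywhere.

This example omits the running of the coupling and the finite collision energy. The latter multiplies the jet spectrum by $(1-2c/\sqrt s)_+^r$ with $r\ge1$ [3], a convex and decreasing function of $c$. By Jensen's inequality and $c\ge\omega$, it multiplies $S$ by a factor between

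$$
(1-2\langle c\rangle_\omega/\sqrt s)_+^r\quad\text{and}\quad(1-2\omega/\sqrt s)_+^r ,
$$

where the average is taken with the unmodified jets.

We turn to the oscillations of the data-to-fit ratio. The indices (18) are real, so the fixed-coupling shower produces no complex $q$. We can say more. Divide Eq. (17) by any fit $(\omega+e)^{-n_*}$, with arbitrary index and temperature. The ratio is stationary where

$$
\sum_{a=1,2}C_a\left(\frac{\omega}{\Delta}\right)^{-n_a}\left[(n_*-n_a)\,\omega-n_a e\right]=0 . \tag{24}
$$

This is a combination of at most four real powers of $\omega$. By Descartes' rule of signs, it has at most three positive zeros unless it vanishes identically. The ratio therefore has at most three turning points and cannot be log-periodic.

For a general shower, a modulation $1+\rho\cos(\nu u+\varphi)$ of Eq. (1), with $0<\rho<1$, makes $n_h$ swing by $2\rho\nu/\sqrt{1-\rho^2}$ in each period. By Eq. (10), $\tilde n$ must then vary by at least this amount among the parent jets. Averaging over the shower cannot amplify such a variation.

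## VIII. COMPARISON WITH JET AND HADRON POWER INDICES

We illustrate Eq. (9) with published fits to CMS data at 7 TeV. This comparison is an estimate, unlike the results above.

WWCT describe the jets of radius $R=0.5$ by

$$
\sigma\propto\alpha_s^2(c)\,(1-2x)^{13}(1-x)^{-1/2}\,c^{-5.39},\qquad x=c/\sqrt s ,
$$

with the coupling (13). Let $n(c)$ be the local index of this expression, used for both quarks and gluons. We estimate

$$
\delta_i\simeq-\frac{\alpha_s(cR)}{\pi}\,\hat P_{ii}\big(n(c)\big),
$$

neglecting flavor mixing and hadronization corrections to the jets. We replace the average over parents by the representative value $c=2p_T$.

Wilk and Włodarczyk [7] describe the hadrons, with momenta in GeV, by

$$
\left(1+\frac{p_T}{0.97}\right)^{-6.7}\Big\{0.909+0.166\cos\big[1.86\ln(p_T+0.948)-1.462\big]\Big\}.
$$

From this we obtain $n_h$, using $\omega=p_T+0.97$ GeV.

**Table I.** Indices estimated from the jet fit, and the local index of the hadron fit.

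| $c$ (GeV) | $n(c)$ | $\tilde n_{\rm q}$ | $\tilde n_{\rm g}$ | $p_T$ (GeV) | $n_h$ from hadrons |
|---|---|---|---|---|---|
| 20 | 5.92 | 6.2 | 6.4 | 10 | 6.8 |
| 50 | 5.95 | 6.1 | 6.4 | 25 | 6.4 |
| 100 | 6.10 | 6.3 | 6.5 | 50 | 6.6 |
| 200 | 6.46 | 6.6 | 6.8 | 100 | 6.9 |

With no parameter fitted to the hadron index, the estimates lie within about 10% of it, on the low side. The difference is largest at the lowest momentum. There the neglected hadronization loss from the jet cone [18], which increases $\delta$, is also largest.

The estimated $\tilde n$ is nearly constant, because the decreasing contribution of the running coupling offsets the increasing contribution of the structure functions. This suggests why Eq. (1) works so well. The estimate also has a shallow minimum followed by a rise, as the hadron index does. That part of the observed oscillation needs no discrete scale invariance.

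Finally, Eq. (14) identifies $T/(q-1)$ with a property of hadronization. The CMS fits in Ref. [3] give $0.98$ GeV at 0.9 TeV and $0.97$ GeV at 7 TeV, although the index changes from 7.65 to 6.60. The fits to other experiments in the same work give between 1.0 and 1.4 GeV. A universal $\Delta\approx1$ GeV is thus only roughly supported.

## IX. SUMMARY AND DISCUSSIONS

We have replaced the mean-value shower of Ref. [3] by a stochastic one that includes all daughters and quark–gluon mixing. The hadron index obeys the exact sum rule (9), in which the tuned parameter $\mu$ gives way to the radius dependence of the jet cross section. The earlier formula is the limit without fluctuations.

With a hadronization threshold, the nonextensive distribution is exact whenever the jet index at fixed $cR$ is constant. For a fixed coupling and power-law jets, the whole spectrum is given by Eqs. (17)–(19), with $q$ determined by the hard-scattering index and the splitting kernels. Otherwise, the error of a single distribution is controlled by Eq. (22).

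These results are exact for the angular-ordered model of Section II, which treats small angles and omits the underlying event. Their use at the lowest $p_T$ assumes, as Ref. [3] does, that hard scattering dominates there. The threshold law (5) is a hypothesis. We have shown in what sense it is necessary, but have not derived it or the value of $\Delta$ from QCD. The sum rule does not need a threshold, and it can be tested by measuring hadrons and jets of several radii in the same collisions.
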